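\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{White noise solutions of mSQG and point vortices:\\ a proof by one maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Flandoli and Saal that the modified Surface Quasi-Geostrophic equation has a stationary white noise solution which is an almost sure limit of random point vortices. One inequality, the fundamental theorem of calculus averaged over the initial data, excludes collisions and also gives tightness in $C([0,T];H^{-1-})$. No regularized dynamics, moments of Sobolev norms or compactness theorem of Aubin--Lions--Simon type are needed.
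\end{abstract}

\section{Introduction}

On the torus $\T^2=\R^2/\Z^2$, consider the modified Surface Quasi-Geostrophic equation (mSQG)
\begin{equation}\label{eq:msqg}
\begin{split}
&\partial_t\theta+u\cdot\nabla\theta=0,\\
&u=\nabla^\perp\Lambda^{-1-\epsilon}\theta,
\end{split}
\end{equation}
with $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $0<\epsilon<1$. Its endpoints are the SQG equation ($\epsilon=0$) and the 2D Euler equations ($\epsilon=1$). Smooth solutions conserve the $L^2$-norm, and the law $\mu$ of white noise is formally invariant. This measure lives on $H^{-1-}=\bigcap_{\delta>0}H^{-1-\delta}(\T^2)$. Solutions which preserve it have been obtained in three ways.
\begin{itemize}
\item[1.] Galerkin approximation was used in \cite{AC} for Euler and in \cite{NPST} for mSQG.
\item[2.] Random point vortices were used by Flandoli \cite{F} for Euler and by Flandoli and Saal \cite{FS} for mSQG. The method was later extended to transport noise \cite{LZ} and to Gibbs ensembles of Euler vortices \cite{GLR}.
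\item[3.] A general existence theorem based on the Liouville equation is applied to mSQG in \cite{AFS}.
\end{itemize}
Only the second way connects the solutions with vortex dynamics. Given intensities $\xi_i\in\R$, let
\begin{equation}\label{eq:ode}
\theta^N_t=\frac1{\sqrt N}\sum_{i=1}^N\xi_i\delta_{x_i(t)},
\qquad
\frac{dx_i}{dt}=\frac1{\sqrt N}\sum_{l\ne i}\xi_lK(x_i-x_l),
\end{equation}
where $K$ is the kernel of $\nabla^\perp\Lambda^{-1-\epsilon}$. We call $\theta^N$ a \emph{random system of $N$ vortices} if the $\xi_i$ are standard Gaussian, the $x_i(0)$ are uniform on $\T^2$, and all these variables are independent. The aim of this note is a simpler proof of the two main results of \cite{FS}. Fix any $\epsilon\in(0,1)$ and $T>0$.

\begin{theorem}\label{th:ex}
On some probability space $(\Xi,\mathcal F,P)$ there is a stationary, jointly measurable process $(\theta_t)_{t\in[0,T]}$, with continuous paths in $H^{-1-}$, which is a white noise solution of \eqref{eq:msqg} according to Definition \ref{def:sol}.
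\end{theorem}

\begin{theorem}\label{th:app}
A random system of $N$ vortices almost surely exists for all $t\geq0$. The space in Theorem \ref{th:ex} can be chosen to carry random systems of $N_j$ vortices, $N_1<N_2<\cdots$, which converge $P$-a.s.\ to $\theta$ in $C([0,T];H^{-1-})$.
\end{theorem}

We keep the outline of \cite{F,FS}: invariance, tightness, passage to the limit. Its two substantial steps become applications of the same inequality (Lemma \ref{lem:max}). For a function $F$ of the vortex configuration, with derivative $\dot F$ along the motion,
\[
\E\sup_{t\le T}|F(t)|\le \E|F(0)|+T\,\E|\dot F(0)|,
\]
and this holds up to the first collision, before global existence is known.

The choice $F=G(x_i-x_j)$, where $K=\nabla^\perp G$, excludes collisions. The function $G$ and the cancellation that makes it useful come from D\"urr and Pulvirenti \cite{DP}, as in \cite{FS}. The smoothed kernels and flows of that argument, the estimates uniform in the smoothing, and its removal are no longer needed. The idea of averaging directly over the incomplete flow is taken from the work of Teufel and Tumulka \cite{TT} on Bohmian trajectories; see also \cite{A}.

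The choice $F=\cosh\la\theta^N,e_k\ra$ shows that the $k$-th Fourier coefficient is $O(\log|k|)$ uniformly in time. A logarithm costs no regularity in $H^{-1-}$, so tightness follows from the Arzel\`a--Ascoli theorem for real functions. This is the main simplification. In \cite{FS}, and still in \cite{LZ,GLR}, one bounds moments of every order of the $H^{-1-\delta}$-norms and then uses interpolation and a compactness theorem of Simon \cite[Corollary 9]{S}. The general principle that an invariant measure gives bounds uniform in time at a logarithmic price is an old one; see Lanford \cite{L} and Bourgain \cite{B}.

Two more results which \cite{FS} imports from \cite{F} also drop out. The scalar central limit theorem replaces the one in Hilbert space. And since we apply Skorokhod's theorem to the fields together with their initial data, the vortices do not have to be reconstructed on an enlarged probability space.

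Section 2 only sets up the notion of solution, following \cite{F,FS}. The proof occupies Sections 3 and 4. No result of the papers mentioned above is assumed.

\section{The meaning of the nonlinear term}

\subsection{White noise}

All functions are real, and $C$ denotes constants depending only on $\epsilon$ and $T$. For $k\in\Z^2$ put
\[
e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x),\qquad [k]=(1+|k|^2)^{1/2}.
\]
The $e_k$ form an orthonormal basis of $L^2(\T^2)$, with $|e_k|\le\sqrt2$, and
$\|\omega\|_{H^s}^2=\sum_k[k]^{2s}\la\omega,e_k\ra^2$ is the usual Sobolev norm. The space $\X=C([0,T];H^{-1-})$ is Polish, and convergence in it means uniform convergence in every $H^{-1-\delta}$, $\delta>0$.

A \emph{white noise} is a random element $\omega$ of $H^{-1-}$ such that $\la\omega,\phi\ra$ has law $N(0,\|\phi\|_{L^2}^2)$ for every smooth $\phi$. Its coefficients $\la\omega,e_k\ra$ are then independent standard Gaussians.

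Write $H^{2+}=\bigcup_{s>1}H^{2s}(\T^2\times\T^2)$. Since $[k][l]\le1+|k|^2+|l|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tensor}
|\la\omega\otimes\omega',f\ra|\le\|\omega\|_{H^{-s}}\|\omega'\|_{H^{-s}}\|f\|_{H^{2s}}\qquad(s>1).
\end{equation}
Thus $\omega\mapsto\la\omega\otimes\omega,f\ra$ is defined and continuous on $H^{-1-}$ when $f\in H^{2+}$. We also recall that, for independent standard Gaussians $g_i$ and a finite symmetric matrix $(a_{ij})$,
\begin{equation}\label{eq:wick}
\E\Big(\sum_{i,j}a_{ij}g_ig_j\Big)^2=\Big(\sum_ia_{ii}\Big)^2+2\sum_{i,j}a_{ij}^2,
\end{equation}
as one sees by diagonalizing the matrix.

\begin{lemma}\label{lem:wn}
If $\omega$ is a white noise and $f\in H^{2+}$ is symmetric, then
\[
\E\la\omega\otimes\omega,f\ra^2=\Big(\int_{\T^2}f(x,x)\d x\Big)^2+2\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For a finite sum $f=\sum a_{kl}\,e_k\otimes e_l$ this is \eqref{eq:wick}. In general, the truncations $f_m$ of $f$ to $|k|,|l|\le m$ converge to $f$ in some $H^{2s}$ with $s>1$, hence uniformly. So $\la\omega\otimes\omega,f_m\ra$ is Cauchy in mean square. Its limit is $\la\omega\otimes\omega,f\ra$ by \eqref{eq:tensor}, and the identity passes to the limit.
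\end{proof}

\subsection{The weak form of the equation}

Let $G$ be the kernel of $\Lambda^{-1-\epsilon}$, the operator being zero on constants, and let $K=\nabla^\perp G$, with $K(0)=0$. Denote by $|x|$ the distance from $x$ to $0$. We use only these classical facts: $G$ is even, integrable and smooth away from $0$, and
\begin{equation}\label{eq:kernel}
\lim_{x\to0}G(x)=+\infty,\qquad |K(x)|=|\nabla G(x)|\le C|x|^{\epsilon-2}\quad(x\ne0).
\end{equation}
In particular $K$ is odd and integrable. To check them, let $\sigma=(1+\epsilon)/2$, let $q_r(x)=(4\pi r)^{-1}e^{-|x|^2/4r}$ on $\R^2$, and let $p_r$ be its periodization. Then $\Gamma(\sigma)G=\int_0^\infty(p_r-1)r^{\sigma-1}\d r$. On the disc of radius $3/4$, which contains $[-\frac12,\frac12]^2$, the function $p_r-1-q_r$ and each of its $x$-derivatives are $O(1\wedge r^{-1})$. Hence $\Gamma(\sigma)G$ differs there by a smooth function from $\int_0^\infty q_r\,r^{\sigma-1}\d r=c|x|^{\epsilon-1}$, where $c>0$.

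For $\phi\in C^\infty(\T^2)$ set\footnote{The factor $\frac12$ is missing from the displayed definition of $H_\phi$ in \cite{FS}, but is used in the vortex computation there. It is the normalization of \cite{F,LZ}, and the one which agrees with \eqref{eq:msqg}.}
\[
H_\phi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big).
\]
Because $K$ is odd, smooth solutions of \eqref{eq:msqg} satisfy
$\frac{d}{dt}\la\theta_t,\phi\ra=\la\theta_t\otimes\theta_t,H_\phi\ra$; this is the symmetrization of \cite{Sch}. The function $H_\phi$ is symmetric and zero on the diagonal. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[\frac14,\infty)$. The functions
\[
H^n_\phi(x,y)=\big(1-\chi(2^n|x-y|)\big)H_\phi(x,y),\qquad n\geq1,
\]
are smooth, symmetric and zero on the diagonal. From $|H_\phi(x,y)|\le C\|D^2\phi\|_\infty|x-y|^{\epsilon-1}$ we get
\begin{equation}\label{eq:H}
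\|H_\phi\|_{L^2}\le C\|D^2\phi\|_\infty,\qquad
\|H_\phi-H^n_\phi\|_{L^2}\le C2^{-\epsilon n}\|D^2\phi\|_\infty .
\end{equation}

Now let $\theta$ be a random element of $\X$ such that every $\theta_t$ is a white noise. Take symmetric $f_n\in H^{2+}$ with $f_n\to H_\phi$ in $L^2$ and $\int f_n(x,x)\d x\to0$, for instance $f_n=H^n_\phi$. By Lemma \ref{lem:wn}, applied to differences and integrated in time, $\la\theta_t\otimes\theta_t,f_n\ra$ converges in $L^2(\Xi\times[0,T])$ to a limit independent of the choice of $(f_n)$. This limit is denoted by $\la\theta_t\otimes\theta_t,H_\phi\ra$.

\begin{definition}\label{def:sol}
A random element $\theta$ of $\X$ is a white noise solution of \eqref{eq:msqg} if every $\theta_t$ is a white noise and, for each $\phi\in C^\infty(\T^2)$, almost surely
\begin{equation}\label{eq:weak}
\la\theta_t,\phi\ra=\la\theta_0,\phi\ra+\int_0^t\la\theta_s\otimes\theta_s,H_\phi\ra\d s
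\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

Joint measurability is automatic, since evaluation $\X\times[0,T]\to H^{-1-}$ is continuous.

\section{Dynamics of random point vortices}

We treat the intensities as coordinates which do not move. Then \eqref{eq:ode} is given by a smooth vector field $b$ on the open set
\[
M=\big\{z=(\xi_i,x_i)_{i\le N}\in(\R\times\T^2)^N:\ x_i\ne x_j\text{ for }i\ne j\big\}.
\]
Let $\Phi_t(z)$, $0\le t<\tau(z)$, be the maximal solution starting at $z$, and write $\dot F=b\cdot\nabla F$ for $F\in C^1(M)$. The probability measure $\lambda_N=(N(0,1)\otimes\mathrm{Leb})^{\otimes N}$ is concentrated on $M$. Integration against it is denoted by $\E_N$.

\subsection{A maximal inequality}

The map $\Phi_t$ is a diffeomorphism of the open set $\{\tau>t\}$ onto an open subset of $M$. Since $\operatorname{div}K=0$ away from $0$, we have $\operatorname{div}b=0$, and the Jacobian of $\Phi_t$ is $1$ by Liouville's formula. The density of $\lambda_N$ depends only on the intensities, which $\Phi_t$ preserves. A change of variables therefore gives, for Borel $F\ge0$,
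\begin{equation}\label{eq:sub}
\int_{\{\tau>t\}}F\circ\Phi_t\d\lambda_N=\int_{\Phi_t(\{\tau>t\})}F\d\lambda_N\le\E_NF .
\end{equation}

\begin{lemma}\label{lem:max}
For every $F\in C^1(M)$ and $T>0$,
\[
\E_N\sup_{t\le T,\ t<\tau}|F\circ\Phi_t|\le\E_N|F|+T\,\E_N|\dot F| .
\]
\end{lemma}

\begin{proof}
The supremum is at most $|F|+\int_0^T1_{\{\tau>t\}}|\dot F|\circ\Phi_t\d t$. Integrate and use \eqref{eq:sub}.
\end{proof}

\subsection{Collisions have probability zero}

\begin{theorem}\label{th:flow}
We have $\tau=\infty$ $\lambda_N$-almost surely, and every $\Phi_t$ preserves $\lambda_N$.
\end{theorem}

\begin{proof}
Fix $i\ne j$ and let $F=G(x_i-x_j)$, so that $\E_N|F|=\|G\|_{L^1}$. The interaction of vortices $i$ and $j$ contributes to $\dot x_i-\dot x_j$ a multiple of $K(x_i-x_j)$, which is orthogonal to $\nabla G(x_i-x_j)$. Hence
\[
\dot F=\frac1{\sqrt N}\sum_{l\ne i,j}\xi_l\,\nabla G(x_i-x_j)\cdot\big(K(x_i-x_l)-K(x_j-x_l)\big).
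\]
In each product the arguments of $\nabla G$ and $K$ are independent and uniform, so $\E_N|\dot F|\le2\sqrt N\|K\|_{L^1}^2$. By Lemma \ref{lem:max}, almost surely all the functions $G(x_i(t)-x_j(t))$ are bounded on $[0,T]\cap[0,\tau)$. By \eqref{eq:kernel} the trajectory stays in a compact subset of $M$ during this time, which forces $\tau>T$. As $T$ is arbitrary, $\tau=\infty$ almost surely.

Now \eqref{eq:sub} says that the image of $\lambda_N$ under $\Phi_t$ is at most $\lambda_N$. Both are probability measures, so they are equal.
\end{proof}

\section{Construction of the stationary solution}

For $z\in M$ put $\omega^N(z)=N^{-1/2}\sum_i\xi_i\delta_{x_i}$, so that $\theta^N_t=\omega^N\circ\Phi_t$. The map $x\mapsto\delta_x$ is continuous into $H^{-1-}$, by dominated convergence in the Fourier series. Hence $z\mapsto\theta^N(z)$ is continuous from $\{\tau>T\}$ into $\X$. Extended by zero, it is a Borel map on $(\R\times\T^2)^N$. By Theorem \ref{th:flow} and the identity $\theta^N_{t+h}=\theta^N_t\circ\Phi_h$, the process $\theta^N$ is stationary under $\lambda_N$.

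All the computations we need are at time zero, and they are standard (cf.\ \cite{F,FS,LZ}). For any Borel function $f$, we have $\la\omega^N\otimes\omega^N,f\ra=N^{-1}\sum_{i,j}\xi_i\xi_jf(x_i,x_j)$.

\begin{lemma}\label{lem:static}
Let $\phi\in C^\infty(\T^2)$ and $Y=\la\omega^N,\phi\ra$. Let $f$ be a symmetric Borel function on $\T^2\times\T^2$ which is zero on the diagonal. Then
\begin{itemize}
\item[i)] $\dot Y=\la\omega^N\otimes\omega^N,H_\phi\ra$;
\item[ii)] $\E_N\la\omega^N\otimes\omega^N,f\ra^2\le2\|f\|_{L^2}^2$;
\item[iii)] $\E_N\cosh Y\le\exp(\|\phi\|_\infty^2/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $\dot Y=N^{-1}\sum_{i\ne j}\xi_i\xi_jK(x_i-x_j)\cdot\nabla\phi(x_i)$. Exchanging $i$ and $j$ and averaging gives i). For the other two claims, condition on the positions. By \eqref{eq:wick} the conditional second moment in ii) is $2N^{-2}\sum_{i\ne j}f(x_i,x_j)^2$, whose mean is at most $2\|f\|_{L^2}^2$. The conditional law of $Y$ is centered Gaussian with variance at most $\|\phi\|_\infty^2$, which gives iii).
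\end{proof}

We turn to tightness. Applied to a Fourier coefficient itself, Lemma \ref{lem:max} would lose a power of $|k|$. We apply it to the hyperbolic cosine of the coefficient, and lose only the logarithm of that power.

\begin{lemma}\label{lem:tight}
The laws of $\theta^N$, $N\geq1$, are tight in $\X$.
\end{lemma}

\begin{proof}
Let $Y_k=\la\omega^N,e_k\ra$ and $F=\cosh Y_k$. Lemma \ref{lem:static} and \eqref{eq:H} give
\[
\E_N\dot Y_k^2\le C[k]^4,\qquad \E_NF^2\le\E_N\cosh(2Y_k)\le e^4 .
\]
Since $|\dot F|\le F|\dot Y_k|$, Lemma \ref{lem:max} and the Cauchy--Schwarz inequality yield
\[
\E_N\sup_{t\le T}\cosh\la\theta^N_t,e_k\ra\le C[k]^2 .
\]
By Cauchy--Schwarz in time and the invariance of $\lambda_N$, also
\[
\E_N\sup_{s<t\le T}\frac{|\la\theta^N_t-\theta^N_s,e_k\ra|}{\sqrt{t-s}}
\le\E_N\Big(\int_0^T\dot Y_k^2\circ\Phi_t\d t\Big)^{1/2}\le C[k]^2 .
\]
Therefore the lower semicontinuous function
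\[
S(\eta)=\sum_{k\in\Z^2}[k]^{-5}\Big(\sup_{t\le T}\cosh\la\eta_t,e_k\ra
+\sup_{s<t\le T}\frac{|\la\eta_t-\eta_s,e_k\ra|}{\sqrt{t-s}}\Big),\qquad\eta\in\X,
\]
satisfies $\E_NS(\theta^N)\le C\sum_k[k]^{-3}<\infty$, and $\lambda_N(S(\theta^N)>L)\le C/L$ for all $N$ and $L\geq1$.

It remains to see that the closed set $\{S\le L\}$ is compact. Its elements satisfy
\[
|\la\eta_t,e_k\ra|\le\log(2L[k]^5),\qquad
|\la\eta_t-\eta_s,e_k\ra|\le L[k]^5|t-s|^{1/2}.
\]
By Arzel\`a--Ascoli and a diagonal argument, any sequence in this set has a subsequence $(\eta^n)$ along which each coefficient converges uniformly on $[0,T]$. For every $\delta>0$,
\[
\sup_{t\le T}\|\eta^n_t-\eta^m_t\|_{H^{-1-\delta}}^2
\le\sum_k[k]^{-2-2\delta}\sup_{t\le T}\la\eta^n_t-\eta^m_t,e_k\ra^2\longrightarrow0
\qquad(n,m\to\infty)
\]
by dominated convergence, because $\sum_k[k]^{-2-2\delta}\log^2(2L[k]^5)<\infty$. So $(\eta^n)$ converges in $\X$.
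\end{proof}

We use the theorems of Prokhorov and Skorokhod \cite[Theorems 5.1 and 6.7]{Bil} in this form: a tight sequence of probability measures on a Polish space has a subsequence whose terms are the laws of an almost surely convergent sequence of random variables on one probability space.

\medskip
\begin{proof}[Proof of Theorems \ref{th:ex} and \ref{th:app}]
\emph{Convergence.} Global existence of the vortex systems is Theorem \ref{th:flow}. Equip the Polish space $\mathcal Z=(\R\times\T^2)^{\mathbb N}$ with the measure $(N(0,1)\otimes\mathrm{Leb})^{\otimes\mathbb N}$, and regard $\theta^N$ as a Borel function of the first $N$ coordinates of $z\in\mathcal Z$. The laws of the pairs $(z,\theta^N(z))$ are tight in $\mathcal Z\times\X$: the first marginal is fixed, and Lemma \ref{lem:tight} applies to the second. So there are $N_1<N_2<\cdots$ and, on some $(\Xi,\mathcal F,P)$, pairs $(Z^j,\eta^j)$ distributed as $(z,\theta^{N_j}(z))$, such that $\eta^j$ converges almost surely in $\X$ to a random element $\theta$.

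The graph of a Borel map is Borel, so $\eta^j=\theta^{N_j}(Z^j)$ almost surely. That is, $\eta^j$ is a random system of $N_j$ vortices, whose intensities and initial positions are the first $N_j$ coordinates of $Z^j$.

\emph{The law of the limit.} Each $\eta^j$ is stationary and the finite-dimensional distributions converge, so $\theta$ is stationary. For smooth $\phi$, the variable $\la\eta^j_t,\phi\ra$ has the law of $N_j^{-1/2}\sum_{i\le N_j}\xi_i\phi(x_i)$. The summands are i.i.d., centered and of variance $\|\phi\|_{L^2}^2$. By the central limit theorem $\la\theta_t,\phi\ra$ has law $N(0,\|\phi\|_{L^2}^2)$. Thus $\theta_t$ is a white noise.

\emph{The equation.} By \eqref{eq:tensor}, the residual
\[
R^n_\phi(\eta)=\sup_{t\le T}\Big|\la\eta_t-\eta_0,\phi\ra-\int_0^t\la\eta_s\otimes\eta_s,H^n_\phi\ra\d s\Big|
\]
is a continuous function of $\eta\in\X$. Lemma \ref{lem:static}\,i) gives, almost surely,
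\[
R^n_\phi(\theta^N)\le\int_0^T|\la\theta^N_s\otimes\theta^N_s,H_\phi-H^n_\phi\ra|\d s .
\]
By Fatou's lemma, the invariance of $\lambda_N$ and Lemma \ref{lem:static}\,ii),
\begin{equation}\label{eq:res}
\E R^n_\phi(\theta)\le\liminf_{j\to\infty}\E_{N_j}R^n_\phi(\theta^{N_j})\le\sqrt2\,T\,\|H_\phi-H^n_\phi\|_{L^2}.
\end{equation}
Let $n\to\infty$. The right side tends to zero, and $\la\theta_s\otimes\theta_s,H^n_\phi\ra\to\la\theta_s\otimes\theta_s,H_\phi\ra$ in $L^2(\Xi\times[0,T])$ by definition. We conclude that
\[
\E\sup_{t\le T}\Big|\la\theta_t-\theta_0,\phi\ra-\int_0^t\la\theta_s\otimes\theta_s,H_\phi\ra\d s\Big|=0,
\]
which is \eqref{eq:weak}.
\end{proof}

\begin{remark}\rm
Solvability for $\mu$-almost every initial condition follows, with one null set for all test functions. Indeed, by Lemma \ref{lem:wn}, \eqref{eq:H} and \eqref{eq:res}, the Borel function
\[
W(\eta)=\sum_{n,k}[k]^{-5}\Big(R^n_{e_k}(\eta)+\big\|\la\eta_\cdot\otimes\eta_\cdot,H^{n+1}_{e_k}-H^n_{e_k}\ra\big\|_{L^2(0,T)}\Big)
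\]
satisfies $\E W(\theta)<\infty$. Suppose $W(\eta)<\infty$, and expand a smooth $\phi$ in the basis $(e_k)$; its coefficients are $O([k]^{-5})$. Then $\la\eta_\cdot\otimes\eta_\cdot,H^n_\phi\ra$ converges in $L^2(0,T)$ and $R^n_\phi(\eta)\to0$, so $\eta$ satisfies \eqref{eq:weak} with this limit as nonlinear term. The set $\{W<\infty\}$ contains a $\sigma$-compact set carrying the law of $\theta$. Its image under $\eta\mapsto\eta_0$ is a Borel set of $\mu$-measure one.
\end{remark}

\begin{remark}\rm
The properties of $G$ listed in Section 2.2 also hold for $\epsilon=1$, where $G(x)+\frac1{2\pi}\log|x|$ is smooth near $0$. The same proof therefore gives the corresponding theorem of \cite{F} on stationary white noise solutions of the Euler equations.
\end{remark}

\end{document}
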